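\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theolett}{Theorem}
\renewcommand{\thetheolett}{\Alph{theolett}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Optimal smoothing from one-sided decay for ZK]{Optimal gain of
regularity and analyticity from one-sided decay for the Zakharov--Kuznetsov
equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how decay of the initial datum on a half-space
$\{\sigma\cdot x>\kappa\}$ turns into regularity for the Zakharov--Kuznetsov
equation on $\R^n$. Mendez and Ria\~no showed that, for data in $H^{s_0}$ with
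$s_0>\frac n2+1$, a weight of order $r$ yields $\lfloor 2r\rfloor$ derivatives.
We first prove that it yields $2r$ derivatives for every real $r>0$, and that
the derivative of order $s$ carries the weight of order $r-\frac s2$. This holds
for $s_0>-\frac14$ if $n=2$ and for all subcritical $s_0$ if $n\ge3$, so it
includes $L^2$ data in dimensions two and three. Secondly, we show that decay
like $\exp(-\nu(\sigma\cdot x)^{\alpha})$, $0<\alpha\le\frac12$, makes the
solution Gevrey of order $\frac1{2\alpha}$ at positive times. In particular,
exponential decay implies real analyticity, as Mendez and Ria\~no conjectured.

Finally, we prove that the number of derivatives, the weights, the Gevrey order
and the cone of directions $\sigma$ are optimal. The results also apply to the
Korteweg--de Vries equation with $s_0>-\frac34$.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with real solutions of the initial value problem for the
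\emph{Zakharov--Kuznetsov} (ZK) equation
\begin{equation}\label{ZK}
\left\{\begin{aligned}
&\partial_tu+\partial_{x_1}\Delta u+u\partial_{x_1}u=0,\qquad x\in\R^n,\ t\in\R,\\
&u(x,0)=u_0(x),
\end{aligned}\right.
\end{equation}
a model for ion-acoustic waves in a magnetized plasma. We allow $n=1$, where
\eqref{ZK} is the \emph{Korteweg--de Vries} (KdV) equation.

The problem \eqref{ZK} is locally well-posed in $H^{s_0}(\R^n)$ for $s_0>s(n)$,
where
\[
s(1)=-\tfrac34,\qquad s(2)=-\tfrac14,\qquad s(n)=\tfrac{n-4}2\quad(n\ge3).
\]
These results are due to Kenig, Ponce and Vega \cite{KPV}, Kinoshita \cite{Ki},
and Herr and Kinoshita \cite{HK}, respectively. For $n\geq 3$, $s(n)$ is the
scaling index. For $n\le3$, solutions with $L^2$ data are global.

High frequencies of KdV solutions travel to the left, so decay on the right
produces regularity. Kato \cite{Ka} observed that an exponential weight makes
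the equation parabolic. Polynomial weights were treated by Kruzhkov and
Faminskii \cite{KF}, by Craig, Kappeler and Strauss \cite{CKS}, and by Isaza,
Linares and Ponce \cite{ILP15}, who also discovered the propagation of one-sided
regularity. For ZK, smoothing from decay in the direction $x_1$ was studied in
dimension two by Levandosky \cite{Le} and, for rough solutions, by Antonova and
Faminskii \cite{AF}. General half-spaces were considered by Linares and Ponce
\cite{LP} and Mendez \cite{Me}. Linear ZK-type operators with variable
coefficients are treated in \cite{FT}.

The work closest to ours is that of Mendez and Ria\~no \cite{MR}. They allow
weights of any real order $r$ and obtain $\lfloor 2r\rfloor$ derivatives for
classical solutions. They also show that exponential decay gives $C^\infty$
solutions, and they conjecture that these solutions are analytic. For KdV,
analyticity under decay like $\exp(-\nu x^{1/2})$ was proved by Tarama \cite{Ta}
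and Rybkin \cite{Ry} by inverse scattering, a method that is not available for
ZK. In this paper we find the exact gain of regularity for all $s_0>s(n)$, and
we prove the conjecture.

\subsection{Main results}

Let $\sigma=(\sigma_1,\sigma')\in\R\times\R^{n-1}$ be a unit vector. Throughout
the paper,
\[
y=\sigma\cdot x,\quad y_+=\max\{y,0\},\quad \HH_\kappa=\{x: y>\kappa\},\quad
Q_\kappa=\{x:\kappa<y<\kappa+1\},
\]
$\la\cdot\ra=(1+|\cdot|^2)^{1/2}$ and $J^s=(1-\Delta)^{s/2}$. The relevant
directions are those with
\begin{equation}\label{cone}
\sqrt3\,\sigma_1>|\sigma'|.
\end{equation}
If $n=1$, this means $\sigma=1$. The main theorem of \cite{MR} contains the
following statement.

\begin{theolett}[\cite{MR}]\label{thmA}
Let $n\ge2$, assume \eqref{cone}, and let $u_0\in H^{s_0}(\R^n)$ with
$s_0>\frac n2+1$. If $\la y\ra^ru_0\in L^2(\HH_\kappa)$ for some $r>0$, then
this decay persists on $\HH_{\kappa+\epsilon-ct}$ for all $\epsilon,c>0$. If
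$r\ge\frac12$, then for $\delta>0$ and $0\le s\le\lfloor2r\rfloor$,
\[
\sup_{\delta\le t\le T}\|\la y\ra^{r_s}J^su(t)\|_{L^2(\HH_{\kappa+\epsilon-ct})}
<\infty,\qquad
r_s=\max\Big\{\Big(1-\frac s{\lfloor2r\rfloor}\Big)r,\ r-\frac{\lceil s\rceil}2\Big\}.
\]
Moreover, $J^{\lfloor 2r\rfloor+1}u$ is square integrable over moving strips for
$t\in(\delta,T)$.
\end{theolett}

Call $a\in\R$ \emph{admissible} if $a\ge0$ or $a>s(n)$. Our first theorem
measures decay at any admissible level of regularity. The case to compare with
Theorem \ref{thmA} is $a=0$.

\begin{theorem}\label{main}
Let $n\ge1$, assume \eqref{cone}, and let $u$ be the solution of \eqref{ZK} on
$[0,T]$ with $u_0\in H^{s_0}(\R^n)$, $s_0>s(n)$. Suppose that
\begin{equation}\label{hyp}
\mathcal M:=\|\la y_+\ra^rJ^au_0\|_{L^2(\R^n)}<\infty
\end{equation}
for some real $r>0$ and some admissible $a$. Then, for every $\kappa\in\R$,
\begin{equation}\label{main1}
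\sup_{0<t\le T}t^{\frac s2}\,\|\la y\ra^{r-\frac s2}J^{a+s}u(t)\|_{L^2(\HH_\kappa)}
\le C\mathcal M,\qquad 0\le s\le2r.
\end{equation}
Furthermore, for every $\delta\in(0,T)$,
\begin{align}
\int_\delta^T\!\!\int_{\HH_\kappa}\la y\ra^{2r-s-1}(J^{a+s+1}u)^2\,dx\,dt
&\le C\mathcal M^2,\qquad0\le s<2r,\label{main2}\\
\sup_{\kappa'\ge\kappa}\int_\delta^T\!\!\int_{Q_{\kappa'}}(J^{a+2r+1}u)^2\,dx\,dt
&\le C\mathcal M^2.\label{main3}
\end{align}
The constants depend on the parameters, and on $u$ only through
$\sup_{[0,T]}\|u(t)\|_{H^{s_0}}$.
\end{theorem}

\begin{remark}
\begin{itemize}[leftmargin=20pt]
\item[(i)] The gain $\lfloor2r\rfloor$ of Theorem \ref{thmA} becomes $2r$. In
particular there is a gain at each fixed time when $r<\frac12$. We always have
$r-\frac s2\ge r_s$, with strict inequality unless $s$ or $2r$ is an integer.
\item[(ii)] For $n\le3$ the single assumption $\la y_+\ra^ru_0\in L^2(\R^n)$
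gives \eqref{main1}--\eqref{main3} with $a=0$ for all $T$. For KdV, the question
of data below $H^{3/4}$ was raised in \cite{MR}.
\end{itemize}
\end{remark}

Our second theorem concerns faster decay. We write $\nabla^ku$ for the tensor of
all spatial derivatives of order $k$.

\begin{theorem}\label{gevrey}
Let $n$, $\sigma$, $s_0$ and $u$ be as in the first sentence of Theorem
\ref{main}. Suppose that $e^{\nu|y|^\alpha}u_0\in L^2(\HH_{\kappa_0})$ for some
$0<\alpha\le\frac12$, $\nu>0$ and $\kappa_0\in\R$. Then for every $\kappa\in\R$
and $\delta\in(0,T)$ there is $C$ such that
\begin{equation}\label{gev}
\sup_{\delta\le t\le T}\|\nabla^ku(t)\|_{L^2(\HH_\kappa)}
\le C^{k+1}(k!)^{\frac1{2\alpha}},\qquad k=0,1,2,\dots
\end{equation}
In particular, if $\alpha=\frac12$, then $u(t)$ is real analytic on all of
$\R^n$ for $0<t\le T$.
\end{theorem}

\begin{remark}
Exponential decay implies the hypothesis with $\alpha=\frac12$, so the
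analyticity conjecture of \cite{MR} follows. Also, if $u(t)$ then vanishes on a
nonempty open set for some $t>0$, we get $u(t)=0$, and $u_0=0$ by uniqueness
backward in time. This confirms the expectation in \cite{MR} that such solutions
cannot have compact support. For $n=1$, analytic and Gevrey smoothing of this
kind are known from \cite{Ta,Ry}, under somewhat different hypotheses.
\end{remark}

Our third theorem shows that these results are optimal for the nonlinear
equation. Part (iv) settles the optimality of \eqref{cone}, which was suggested
in \cite{MR}. It includes the boundary of the cone.

\begin{theorem}\label{sharp}
Let $n\ge1$, $s_0>s(n)$, $s_0\ge0$ and $t_0>0$. Let $\sigma$ be any unit vector
and $\mathcal B\subset\R^n$ an open ball. In each case below there are
arbitrarily small $u_0\in H^{s_0}(\R^n)$ whose solutions exist on $[0,t_0]$ and
have the stated properties.
\begin{itemize}[leftmargin=25pt]
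\item[(i)] For $2r\ge s_0$, $s\ge0$ and $r'>r-\frac s2$:
$\la y_+\ra^ru_0\in L^2$, but $\la y\ra^{r'}J^su(t_0)\notin L^2(\HH_0)$.
\item[(ii)] For $s>2r\ge s_0$: $\la y_+\ra^ru_0\in L^2$, but
$J^su(t_0)\notin L^2(\mathcal B)$.
\item[(iii)] For $0<\alpha<\frac12$ and $1\le\gamma<\frac1{2\alpha}$:
$e^{y_+^\alpha}u_0\in L^2$, but $u(t_0)$ is not Gevrey of order $\gamma$ in
$\mathcal B$.
\item[(iv)] For $\sqrt3\sigma_1\le|\sigma'|$ and $s>s_0$: $u_0$ vanishes on some
$\HH_\kappa$, but $J^su(t_0)\notin L^2(\mathcal B)$.
\item[(v)] For $\sqrt3\sigma_1<|\sigma'|$ and $2r>s_0$: $u_0$ vanishes on some
$\HH_\kappa$, but $\la y\ra^ru(t_0)\notin L^2(\HH_0)$.
\end{itemize}
\end{theorem}

\begin{remark}
We do not treat $s_0\le s(n)$, although KdV is known to be well-posed down to
$H^{-1}$. Nor do we study whether decay alone persists when
$\sqrt3\sigma_1=|\sigma'|$.
\end{remark}

The proof of Theorem \ref{thmA} is an induction by energy estimates. It gains
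one whole derivative per step and needs $\nabla u\in L^1_tL^\infty_x$. We argue
differently. Following the idea of Bony's paraproduct \cite{Bo}, we regard $u$
as a solution of a \emph{linear} equation with coefficient $u$. We choose a
paraproduct with holomorphic symbol, so that Kato's conjugation by $e^{\mu y}$
can be applied to it. The bilinear estimates of \cite{KPV,Ki,HK} then show that
the conjugated flow smooths like $e^{\mu t\Delta}$, uniformly as $\mu\to0$.
(Bourgain spaces were combined with dissipation in \cite{MoR}, and with a fixed
exponential weight in \cite{PR}.) By linearity we may cut $u_0$ into pieces
located at $y\sim2^j$ and use $\mu\sim2^{-j}$ on the $j$th piece. Summing the
pieces gives Theorem \ref{main}. Theorem \ref{gevrey} requires in addition an
induction on the order of the derivatives, in the spirit of Morrey and Nirenberg
\cite{MN}, with weights adapted to Kato's identity.

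\subsection{Organization}
Section \ref{secLin} contains the estimates for the linear equation. Theorems
\ref{main}, \ref{gevrey} and \ref{sharp} are proved in Sections \ref{secPoly},
\ref{secGev} and \ref{secSharp}. Appendix \ref{app} derives the bilinear
estimates that we need from the published ones.

\subsection{Notation and preliminaries}
We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ if $A\lesssim B\lesssim A$.
We use $\widehat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$ and $D=-i\nabla$, and we
denote the space-time Fourier transform by a tilde. We fix a smooth function
$\chi=\chi(y)$ with values in $[0,1]$, equal to $0$ for $y\le-1$ and to $1$ for
$y\ge0$. Let
\[
\omega(\xi)=\xi_1\,(\xi\cdot\xi),\qquad S(t)=e^{it\omega(D)},\qquad
\|w\|_{X^{s,b}}=\|\la\xi\ra^s\la\tau-\omega(\xi)\ra^b\,\widetilde w\|_{L^2}.
\]
The only deep result that we use is the following one. See \cite{KPV} for $n=1$,
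\cite[Theorem 3.1]{Ki} for $n=2$ (after a linear change of variables), and
\cite[Theorem 3.1]{HK} for $n\ge3$.

\begin{theolett}\label{thmB}
For each $s>s(n)$ there are $b=b(s)\in(\frac12,1)$ and
$\beta=\beta(s)\in(0,1-b)$ such that
$\|\partial_{x_1}(vw)\|_{X^{s,-\beta}}\lesssim\|v\|_{X^{s,b}}\|w\|_{X^{s,b}}$.
\end{theolett}

By \emph{the solution} of \eqref{ZK} we mean the one obtained from Theorem
\ref{thmB} by contraction and continuation. Solutions built with different
indices agree, since they are limits of the same smooth solutions. Hence an
$H^{s_0}$ solution on $[0,T]$ extends to an element of $X^{s,b(s)}$ for each
$s\in(s(n),s_0]$, with norm controlled by $T$ and
$\sup_{[0,T]}\|u(t)\|_{H^{s_0}}$. For $s_0>\frac n2+1$ it is the classical
solution.

We recall some standard facts \cite{GTV,Tao}, valid for $\frac12<b<1-\beta<1$.
The space $X^{p,b}$ embeds in the bounded continuous $H^p$-valued functions. For
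$\psi\in C_c^\infty(\R)$ we have $\|\psi(t)S(t)f\|_{X^{p,b}}\lesssim\|f\|_{H^p}$.
For intervals $I$ of length at most one,
\begin{equation}\label{short}
\|\mathbf 1_I(t)F\|_{X^{p,b-1}}\lesssim|I|^{1-b-\beta}\|F\|_{X^{p,-\beta}}.
\end{equation}

Condition \eqref{cone} says exactly that the quadratic form
\[
q(\xi)=\sigma\cdot\nabla\omega(\xi)
=3\sigma_1\xi_1^2+2\xi_1\,\sigma'\cdot\xi'+\sigma_1|\xi'|^2
\]
is positive definite. We assume it everywhere except in Section \ref{secSharp}.
If $w$ is real, $\partial_tw+\partial_{x_1}\Delta w=F$ and $\varphi=\varphi(y)$,
integration by parts gives Kato's identity
\begin{equation}\label{kato}
\frac d{dt}\int w^2\varphi\,dx+\int q(\nabla w)\varphi'\,dx
=\sigma_1\int w^2\varphi'''\,dx+2\int wF\varphi\,dx.
\end{equation}
With $\varphi$ bounded and increasing, this bounds $\nabla S(t)f$ in
$L^2(Q_\kappa\times(0,T))$ by $C\|f\|_{L^2}$. The same bound holds for $JS(t)f$,
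because $J=J^{-1}-\nabla\cdot\nabla J^{-1}$. An element of $X^{p,b}$ with
$b>\frac12$ is an integrable superposition of free solutions multiplied by
$e^{it\tau}$. Therefore
\begin{equation}\label{locsm}
\sup_{\kappa\in\R}\|J^{p+1}w\|_{L^2(Q_\kappa\times(0,T))}\lesssim\|w\|_{X^{p,b}}.
\end{equation}

\section{Preliminary results and the paralinearized equation}\label{secLin}

\subsection{A paraproduct compatible with exponential weights}
Fix a large integer $K$. Put $P(\zeta)=1+\zeta\cdot\zeta$ for
$\zeta\in\mathbb C^n$, and
\[
m(\eta,\zeta)=\frac{P(\zeta)^K}{P(\zeta)^K+P(\eta)^K}.
\]
For real $\zeta$ and $0\le\mu\le1$ we have
$|\la\zeta\ra^{-2}P(\zeta+i\mu\sigma)-1|\le2\mu$. Hence there is
$\mu_0=\mu_0(K,\sigma)\in(0,\frac14]$ such that, for $0\le\mu\le\mu_0$ and
$\eta,\zeta\in\R^n$, the denominator of $m(\eta,\zeta+i\mu\sigma)$ does not
vanish and
\begin{equation}\label{mbound}
|m(\eta,\zeta+i\mu\sigma)|\le3\min\{1,\la\zeta\ra/\la\eta\ra\}^{2K}.
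\end{equation}
Define
\[
\widehat{\Pi_\mu(f,g)}(\xi)=(2\pi)^{-n}\int m(\xi-\zeta,\zeta+i\mu\sigma)
\widehat f(\xi-\zeta)\widehat g(\zeta)\,d\zeta .
\]
Since $m(\eta,\zeta)+m(\zeta,\eta)=1$, we have $\Pi_0(f,f)=\frac12f^2$.

Expanding the cubic $\omega$ gives
$i\omega(\xi+i\mu\sigma)-1=i\omega(\xi)-\lambda(\xi)$, where
\[
\lambda(\xi)=1+\mu q(\xi)+i\mu^2\,\xi\cdot\nabla\omega(\sigma)-\mu^3\sigma_1 .
\]
After decreasing $\mu_0$, we have
\begin{equation}\label{sector}
\operatorname{Re}\lambda(\xi)\sim|\lambda(\xi)|\sim1+\mu|\xi|^2,
\qquad0\le\mu\le\mu_0 .
\end{equation}
From now on, all implicit constants are independent of $\mu\in[0,\mu_0]$.

\begin{lemma}\label{conj}
Suppose that $f$ and $e^{\mu y}f$ belong to $\bigcup_pH^p$. Let $M(D)$ be one of
$J^p$, $m(\eta,D)$, or $S(t)$ with $t\ge0$. Then
$e^{\mu y}M(D)f=M(D+i\mu\sigma)(e^{\mu y}f)$. In particular,
\begin{equation}\label{equiv}
\|e^{\mu y}J^pf\|_{H^{p'}}\sim\|e^{\mu y}f\|_{H^{p+p'}},\qquad p,p'\in\R .
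\end{equation}
\end{lemma}

\begin{proof}
In each case $M(\zeta+z\sigma)$ is holomorphic in $z$ and polynomially bounded
for $0\le\operatorname{Im}z\le\mu$. For $f\in C_c^\infty$ the identity follows by
shifting the contour in the Fourier inversion formula. The general case follows
by density. Finally, \eqref{equiv} holds because
$|P(\zeta+i\mu\sigma)|\sim\la\zeta\ra^2$.
\end{proof}

\begin{lemma}\label{bil}
Let $s_0>s(n)$ and let $a$ be admissible. There are $s_*\in(s(n),s_0]$,
$p_0\le s_*$ with $p_0<a$, $b\in(\frac12,1)$, $\beta\in(0,1-b)$ and
$\theta\in(1,2)$, independent of $K$, with the following properties. Every
$H^{s_0}$ solution on $[0,T]$ extends to an element of $X^{s_*,b}$, and for
$p_0\le p\le2K-2$,
\begin{align}
\|\partial_{x_1}\Pi_\mu(v,w)\|_{X^{p,-\beta}}
&\lesssim\|v\|_{X^{s_*,b}}\|w\|_{X^{p,b}},\label{bil1}\\
\|\Pi_\mu(f,g)\|_{H^p}&\lesssim\|f\|_{H^{s_*}}\|g\|_{H^{p+\theta}}.\label{bil2}
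\end{align}
\end{lemma}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

\subsection{Uniform parabolic smoothing}
Fix the parameters of Lemma \ref{bil} and a function $u\in X^{s_*,b}$. Consider
the linear equation
\begin{equation}\label{lin}
\partial_tw+\partial_{x_1}\Delta w+\partial_{x_1}\Pi_0(u,w)=0 .
\end{equation}
Let $p_0\le p\le2K-2$. By \eqref{bil1} and \eqref{short}, the Picard iteration
for \eqref{lin} converges in $X^{p,b}$ on time intervals whose length is
determined by $\|u\|_{X^{s_*,b}}$. We obtain a propagator $U(t,t')$,
$0\le t'\le t\le T$, such that $U(\cdot,t')f$ is the unique solution in the
restriction of $X^{p,b}$ to $[t',T]$. In that space,
\begin{equation}\label{Ubound}
\|U(\cdot,t')f\|_{X^{p,b}}\lesssim\|f\|_{H^p},
\end{equation}
and $U(\cdot,t')f$ depends continuously on $u\in X^{s_*,b}$. If $u$ solves
\eqref{ZK} on $[0,T]$, then it solves \eqref{lin}, and uniqueness for $p=p_0$
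gives
\begin{equation}\label{uU}
u(t)=U(t,t')u(t').
\end{equation}
The next proposition is the main estimate of the paper.

\begin{prop}\label{key}
Let $p>p_0$ and $k\ge0$ be real numbers with $p+k<2K-4$, and let
$0<\mu\le\mu_0$. If $f$ and $e^{\mu y}f$ belong to $H^p$, then
\begin{equation}\label{keyest}
\|e^{\mu y}U(t,t')f\|_{H^{p+k}}
\lesssim\big(\mu(t-t')\big)^{-\frac k2}\|e^{\mu y}f\|_{H^p},
\qquad0\le t'<t\le T .
\end{equation}
The constant depends on $u$ only through $\|u\|_{X^{s_*,b}}$.
\end{prop}

\begin{proof}
By density, continuous dependence and weak lower semicontinuity of norms, we may
assume that $f\in C_c^\infty$ and that $u$ has bounded spatial frequencies. Then
$\Pi_\mu(u(t),\cdot)$ is bounded on every Sobolev space. Our estimates do not
depend on the initial time, which we take to be $0$.

\underline{\bf Step 1: the conjugated equation.}
Let $E(t)=S(t)e^{-t\lambda(D)}$ for $t\ge0$, let $v_0=e^{\mu y}f$, and consider
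\begin{equation}\label{veq}
v(t)=E(t)v_0-\int_0^tE(t-t')(\partial_{x_1}-\mu\sigma_1)\Pi_\mu(u,v)(t')\,dt'.
\end{equation}
By \eqref{sector}, $E(t)$ gains one derivative at the cost $(\mu t)^{-1/2}$.
Hence, for fixed $\mu>0$, the Picard iterates of \eqref{veq} converge in
$C([0,T];H^{p'})$ for every $p'$, and the solution is unique. We can write
\[
\Pi_0(u,w)=(2\pi)^{-n}\int\widehat u(\eta)e^{ix\cdot\eta}\,m(\eta,D)w\,d\eta .
\]
So Lemma \ref{conj} shows that these iterates are $e^{-t}e^{\mu y}$ times the
iterates of \eqref{lin}. Passing to the limit on successive short intervals, we
get $v(t)=e^{-t}e^{\mu y}U(t,0)f$. It remains to estimate $v$ uniformly in
$\mu$.

\underline{\bf Step 2: the term with a derivative.}
Let $V(t,t')$ be the propagator of \eqref{veq} with the term $\mu\sigma_1$
deleted. It exists for the same reason. We claim that, for $p_0<p<2K-2$,
\begin{equation}\label{Vest}
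\sup_{t'\le t\le T}\|V(t,t')g\|_{H^p}
+\mu^{\frac12}\|V(\cdot,t')g\|_{L^2((t',T);H^{p+1})}\lesssim\|g\|_{H^p}.
\end{equation}
It suffices to prove this for $p_0\le p\le2K-2$ when $\widehat g$ is supported in
a dyadic region $\la\xi\ra\sim N$. Indeed, that gives the bounds for $g$ in the
Besov spaces $B^p_{2,1}$, and real interpolation in $p$ with second index $2$
gives them for $g\in H^p$. (For the first term one interpolates at fixed $t$.)
By iteration, it also suffices to work on $I=[0,\ell]$, with $\ell\leq 1$ small
and independent of $\mu$ and $N$.

On $I$ write $V(t,0)g=E(t)g+z(t)$, where
\[
z(t)=-\int_{-\infty}^tE(t-t')F(t')\,dt',\qquad
F=\mathbf 1_I\,\partial_{x_1}\Pi_\mu(u,V(\cdot,0)g).
\]
Then $\widetilde z=-\widetilde F/(i(\tau-\omega)+\lambda)$. By \eqref{sector},
$|i(\tau-\omega)+\lambda|\gtrsim\la\tau-\omega\ra+|\lambda|$. As $b>\frac12$, it
follows that
\begin{equation}\label{zest}
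\|z\|_{X^{p,b}}+\mu^{\frac12}\|z\|_{L^2_tH^{p+1}}\lesssim\|F\|_{X^{p,b-1}}<\infty .
\end{equation}
The function $E(t)g$ is not uniformly bounded in $X^{p,b}$, but it is a
superposition of truncated free solutions. Namely, for $t\ge0$,
\[
E(t)g=\int_0^\infty\mathbf 1_{[0,\rho]}(t)\,S(t)g_\rho\,d\rho,\qquad
g_\rho=\lambda(D)e^{-\rho\lambda(D)}g .
\]
On the support of $\widehat g$, both $|\lambda|$ and $\operatorname{Re}\lambda$
are comparable to $1+\mu N^2$. Therefore
$\int_0^\infty\|g_\rho\|_{H^p}\,d\rho\lesssim\|g\|_{H^p}$. We apply \eqref{short}
and \eqref{bil1} to $z$ on $I$, and to $S(t)g_\rho$ on $I\cap[0,\rho]$. With
\eqref{zest}, this gives
\[
\|F\|_{X^{p,b-1}}\lesssim\ell^{1-b-\beta}\|u\|_{X^{s_*,b}}
\big(\|g\|_{H^p}+\|F\|_{X^{p,b-1}}\big).
\]
For small $\ell$ we conclude that $\|F\|_{X^{p,b-1}}\lesssim\|g\|_{H^p}$. Now $z$
satisfies the bound \eqref{Vest} on $I$ by \eqref{zest}, and $E(t)g$ satisfies it
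by \eqref{sector}. The claim follows.

Let $p_0<p<2K-4$ and $t'<t$. By \eqref{Vest} there is $t''\in(t',t)$ with
\[
\|V(t'',t')g\|_{H^{p+1}}\lesssim(\mu(t-t'))^{-\frac12}\|g\|_{H^p}.
\]
By \eqref{Vest} in $H^{p+1}$, the same bound holds for $V(t,t')g$. We use this
argument twice, once on each half of $(t',t)$, and interpolate to get
\begin{equation}\label{Vsm}
\|V(t,t')g\|_{H^{p+\theta}}\lesssim(\mu(t-t'))^{-\frac\theta2}\|g\|_{H^p}.
\end{equation}

\underline{\bf Step 3: the term without a derivative.}
The solution of \eqref{veq} satisfies
\begin{equation}\label{duh}
v(t)=V(t,0)v_0+\mu\sigma_1\int_0^tV(t,t')\Pi_\mu(u,v)(t')\,dt'.
\end{equation}
By \eqref{Vsm} and \eqref{bil2},
\[
\|v(t)\|_{H^{p+\theta}}\lesssim(\mu t)^{-\frac\theta2}\|v_0\|_{H^p}
+\mu^{1-\frac\theta2}\int_0^t(t-t')^{-\frac\theta2}\|v(t')\|_{H^{p+\theta}}\,dt'.
\]
Since $\theta<2$, the singular Gronwall inequality \cite{He} gives
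$\|v(t)\|_{H^{p+\theta}}\lesssim(\mu t)^{-\theta/2}\|v_0\|_{H^p}$. Inserting this
in \eqref{duh} and using \eqref{Vest} and \eqref{bil2}, we also get
$\|v(t)\|_{H^p}\lesssim\|v_0\|_{H^p}$. Interpolation proves \eqref{keyest} for
$0\le k\le\theta$. For larger $k$, divide the time interval into
$\lceil k\rceil$ equal parts and gain $k/\lceil k\rceil$ derivatives on each.
\end{proof}

\section{Propagation of polynomial decay: Proof of Theorem \ref{main}}
\label{secPoly}

After a translation we may assume $\kappa=0$. Choose $K$ with $2K>a+3r+5$. Let
$\Omega_0=\{y\le1\}$ and $\Omega_j=\{2^{j-1}<y\le2^j\}$ for $j\ge1$. Put
$\Omega_j^+=\Omega_j\cap\HH_0$ and
\[
g_j=\mathbf 1_{\Omega_j}J^au_0,\quad c_j=2^{jr}\|g_j\|_{L^2},\quad
\mu_j=2^{-j}\mu_0,\quad w_j(t)=U(t,0)J^{-a}g_j .
\]
Then $\sum_jc_j^2\sim\mathcal M^2$. By \eqref{Ubound} and \eqref{uU},
$u=\sum_jw_j$ in $C([0,T];H^a)$. Since $e^{\mu_jy}\lesssim1$ on $\Omega_j$,
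Proposition \ref{key} and \eqref{equiv} give
\begin{equation}\label{piece}
\|e^{\mu_jy}J^{a+k}w_j(t)\|_{L^2}\sim\|e^{\mu_jy}w_j(t)\|_{H^{a+k}}
\lesssim t^{-\frac k2}\,2^{j(\frac k2-r)}c_j,\qquad0\le k\le3r+1 .
\end{equation}
Restricting to $\Omega_l^+$, we obtain
\begin{equation}\label{piece2}
\|\la y\ra^{r-\frac k2}J^{a+k}w_j(t)\|_{L^2(\Omega_l^+)}
\lesssim t^{-\frac k2}\,2^{(l-j)(r-\frac k2)}\exp(-\mu_02^{l-j-1})\,c_j .
\end{equation}

\underline{\bf Proof of \eqref{main1} for $s<2r$.}
Take $k=s$ in \eqref{piece2}. The sequence
$2^{i(r-s/2)}\exp(-\mu_02^{i-1})$ is summable over $i\in\mathbb Z$. Young's
inequality for convolutions on $\ell^2(\mathbb Z)$ gives \eqref{main1}.

\underline{\bf Proof of \eqref{main1} for $s=2r$.}
Here we use the almost orthogonality of the pieces in frequency. Let $F_j$ denote
either $\chi J^{a+2r}w_j(t)$ for all $j$, or $J^{a+2r}(\chi w_j(t))$ for all $j$.
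The functions $\chi e^{-\mu_jy}$ and their derivatives are bounded uniformly in
$j$. Thus \eqref{equiv} and \eqref{piece}, with $k=3r$ and $k=r$, give
\[
\|F_j\|_{H^{\pm r}}\lesssim t^{-r}(2^j/t)^{\pm\frac r2}c_j .
\]
For $i\le j$ it follows that
\[
|(F_i,F_j)_{L^2}|\le\|F_i\|_{H^r}\|F_j\|_{H^{-r}}
\lesssim t^{-2r}\,2^{-\frac r2(j-i)}c_ic_j .
\]
Summing over $i$ and $j$, we get
\begin{equation}\label{endpoint}
\|\chi J^{a+2r}u(t)\|_{L^2}+\|\chi u(t)\|_{H^{a+2r}}\lesssim t^{-r}\mathcal M .
\end{equation}
This contains the case $s=2r$ of \eqref{main1}.

\underline{\bf Proof of \eqref{main2} and \eqref{main3}.}
Let $t_1=\delta/2$ and $0\le k\le2r$. We claim that
\begin{equation}\label{restart}
\sup_{\kappa'\ge0}\|J^{a+k+1}U(\cdot,t_1)f\|_{L^2(Q_{\kappa'}\times(\delta,T))}
\lesssim\|\chi f\|_{H^{a+k}}+\|f\|_{H^a}.
\end{equation}
Write $f=\chi f+(1-\chi)f$. For the first term use \eqref{Ubound} and
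\eqref{locsm} with $p=a+k$. For the second, note that
$\|e^{\mu_0y}(1-\chi)f\|_{H^a}\lesssim\|f\|_{H^a}$, and use Proposition \ref{key}
with $\mu=\mu_0$ together with \eqref{equiv}. This proves \eqref{restart}.

Taking $f=u(t_1)$ and $k=2r$, and using \eqref{endpoint}, we obtain
\eqref{main3}.

Now take $f=w_j(t_1)$ and $k=s<2r$. By \eqref{piece} and \eqref{Ubound}, the
right side of \eqref{restart} is $\lesssim2^{j(s/2-r)}c_j$. The set $\Omega_l^+$
is covered, up to a null set, by at most $2^l$ strips $Q_{\kappa'}$. Hence
\[
\|\la y\ra^{r-\frac{s+1}2}J^{a+s+1}w_j\|_{L^2(\Omega_l^+\times(\delta,T))}
\lesssim2^{(l-j)(r-\frac s2)}c_j .
\]
We use this bound for $j>l$, and \eqref{piece2} with $k=s+1$ for $j\le l$.
Young's inequality gives \eqref{main2}. This completes the proof of Theorem
\ref{main}. \qed

\begin{remark}
\begin{itemize}[leftmargin=20pt]
\item[(i)] For $t\ge\delta$, the finiteness of the left sides of
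\eqref{main1}--\eqref{main3} only requires \eqref{hyp} for $\chi u_0$. To see
this, use Lemma \ref{bil} with $\min\{a,s_0\}$ in place of $a$. The proof above
applies to $U(t,0)(\chi u_0)$, and Proposition \ref{key} with $\mu=\mu_0$ applies
to $U(t,0)((1-\chi)u_0)$. The same splitting and \eqref{Ubound} show that
$\chi u_0\in H^a$ implies $J^au(t)\in L^2(\HH_\kappa)$ for all $t\in(0,T]$ and
$\kappa\in\R$. Thus one-sided regularity propagates, as in \cite{ILP15,LP,Me},
for all $s_0>s(n)$.
\item[(ii)] Suppose that $\la y_+\ra^ru(0)$ and $\la(-y)_+\ra^ru(T)$ belong to
$L^2$. By \eqref{main1} and the symmetry $(x,t)\mapsto(-x,T-t)$, we get
$u(T/2)\in H^{2r}$. Then $u\in C([0,T];H^{2r})$ by \eqref{Ubound} and the same
symmetry. Results of this type, under two-sided decay, go back to \cite{ILP13}
for generalized KdV equations. See \cite{BJM,FLMPRR} for related results on other
models.
\end{itemize}
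\end{remark}

\section{Gevrey and analytic smoothing: Proof of Theorem \ref{gevrey}}
\label{secGev}

Put $\gamma=\frac1{2\alpha}\ge1$ and $\nu'=\nu/4$. A translation preserves the
hypothesis, with a new $\kappa_0$, so we may assume $\kappa=1$. We first prove a
qualitative statement.

\begin{lemma}\label{qual}
For every integer $k\ge0$,
\[
\sup_{\delta/2\le t\le T}\|e^{\nu'y^\alpha}\nabla^ku(t)\|_{L^2(\HH_0)}<\infty .
\]
\end{lemma}

\begin{proof}
Use Lemma \ref{bil} with $a=\min\{0,s_0\}$, and take $2K>k+4$. Write $u_0=f+g$
with $g=\chi(y-\kappa_0-2)u_0$. Then $f,e^{\mu_0y}f\in H^{a}$ and
$e^{\nu|y|^\alpha}g\in L^2$. Let $g_j=\mathbf 1_{\Omega_j}g$ and
$\mu_j'=\nu'2^{j(\alpha-1)}$. To $f$, to $g_0$, and to the finitely many $g_j$
with $\mu_j'>\mu_0$, we apply Proposition \ref{key} with $\mu=\mu_0$. This
suffices because $e^{\nu'y^\alpha}\lesssim e^{\mu_0y}$ on $\HH_0$.

For the other $j$ we take $\mu=\mu_j'$. Since
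$\nu'y^\alpha\le\nu'2^{j\alpha}+\mu_j'y$ for $y\ge0$, we get for $t\ge\delta/2$
\begin{align*}
\|e^{\nu'y^\alpha}\nabla^kU(t,0)g_j\|_{L^2(\HH_0)}
&\lesssim(\mu_j')^{-\frac k2}e^{2\nu'2^{j\alpha}}\|g_j\|_{L^2}\\
&\lesssim2^{\frac{jk}2}\exp\big(\nu2^{j\alpha}(\tfrac12-2^{-\alpha})\big).
\end{align*}
The right side is summable in $j$.
\end{proof}

Thus $u$ is a smooth solution on $\HH_0\times[\delta/2,T]$, and each of its
derivatives is bounded there. Next we introduce the weights. Fix
$\varepsilon\in(0,1]$ with $\gamma\varepsilon^\alpha\le\nu'$. For $y\ge0$ and
integers $k\ge0$, let
\[
W_k(y)=\frac1{k!}\sum_{l=0}^\infty\frac{(\varepsilon y)^l}{l!\,((k+l)!)^{2\gamma-1}},
\qquad\varrho(y)=1-e^{-y},\qquad\varphi_k=\varrho^{2k+4}W_k .
\]
Extended by zero to $y<0$, $\varphi_k$ is a nondecreasing $C^3$ function.

\begin{lemma}\label{weights}
For $y\geq 0$ and $k\geq 0$ we have
$(k!)^{-2\gamma}\le W_k\le e^{2\nu'y^\alpha}$, and $0\le W_k^{(i)}\le W_k$ for all
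$i$. For $k\ge1$, with $C$ independent of $k$,
\begin{equation}\label{wrec}
W_k\le k^{-2\gamma}W_{k-1},\qquad
k\varphi_k+\varphi_k'+|\varphi_k'''|\le C\varphi_{k-1}' .
\end{equation}
\end{lemma}

\begin{proof}
Comparing coefficients gives $W_k\le k^{-2\gamma}W_{k-1}$ and
$W_{k-1}'=\varepsilon kW_k$. These imply $0\le W_k^{(i)}\le W_k$. Also
$W_k\ge W_k(0)=(k!)^{-2\gamma}$, and
\[
W_k\le W_0=\sum_l\Big(\frac{(\varepsilon y)^{\alpha l}}{l!}\Big)^{2\gamma}
\le e^{2\gamma(\varepsilon y)^\alpha}\le e^{2\nu'y^\alpha}.
\]
Since $0\le\varrho\le1$ and $|\varrho''|=|\varrho'''|=\varrho'\le1$, Leibniz' rule
gives
\[
k\varphi_k+\varphi_k'+|\varphi_k'''|
\lesssim\big(k^3\varrho^{2k+1}\varrho'+k\varrho^{2k+2}\big)W_k .
\]
On the other hand,
\[
\varphi_{k-1}'=(2k+2)\varrho^{2k+1}\varrho'W_{k-1}+\varepsilon k\varrho^{2k+2}W_k,
\]
and $W_{k-1}\ge k^2W_k$ because $\gamma\ge1$. This proves \eqref{wrec}.
\end{proof}

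\begin{proof}[Proof of Theorem \ref{gevrey}]
We use the tensor norm
$|\nabla^ju|^2=\sum_{i_1,\dots,i_j}(\partial_{x_{i_1}}\cdots\partial_{x_{i_j}}u)^2$.
Let $d=\lfloor n/2\rfloor+4$ and $\vartheta(t)=(t-\delta/2)/T$. Times range over
$[\delta/2,T]$, so $0\le\vartheta\le1$, and $\iint$ denotes integration over
$\HH_0\times(\delta/2,T)$. Set
\[
\mathcal E_k^2=\sup_t\,\vartheta^k\!\int\varphi_k|\nabla^{k+d}u|^2\,dx
+\iint\vartheta^k\varphi_k'|\nabla^{k+d+1}u|^2 .
\]
By Lemmas \ref{qual} and \ref{weights}, these quantities are finite and the
integrations by parts below are justified. By \eqref{wrec},
\begin{equation}\label{lower}
\iint\vartheta^{k-1}\big(k\varphi_k+\varphi_k'+|\varphi_k'''|\big)|\nabla^{k+d}u|^2
\le C\mathcal E_{k-1}^2,\qquad k\ge1 .
\end{equation}
Let $A$ be an upper bound for $\mathcal E_k$, $k<2d$, and for
$\sup_t\|\nabla^hu(t)\|_{L^2(\HH_0)}$, $h\le d$. We prove by induction that
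\begin{equation}\label{ind}
\mathcal E_k\le AB^k\qquad\text{for all }k,
\end{equation}
if $B\ge1$ is large enough. Below, $C$ is independent of $k$ and $B$.

Let $k\ge2d$, assume \eqref{ind} for all smaller indices, and put $j=k+d$. By
Leibniz' rule and the identity $\binom ji+\binom j{j+1-i}=\binom{j+1}i$,
\[
|\nabla^j(u\partial_{x_1}u)-u\,\partial_{x_1}\nabla^ju|
\le\sum_{1\le i\le\frac{j+1}2}\binom{j+1}i|\nabla^iu|\,|\nabla^{j+1-i}u| .
\]
Apply \eqref{kato} with $\varphi=\varphi_k$ to each component of $\nabla^ju$. Sum
the identities, multiply by $\vartheta^k$, and integrate from $t=\delta/2$, where
$\vartheta^k=0$. In the term $u\,\partial_{x_1}\nabla^ju$, integrate by parts in
$x_1$. This term, the term $i=1$, and the terms containing $\varphi_k'''$ or
$(\vartheta^k)'$ are all controlled by \eqref{lower}, since $u$ and $\nabla u$
are bounded. As $q$ is positive definite, we obtain
\begin{equation}\label{energy}
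\mathcal E_k^2\le C\mathcal E_{k-1}^2
+C\sum_{2\le i\le\frac{j+1}2}\binom{j+1}i\,\mathcal I_i,
\end{equation}
where
\[
\mathcal I_i=\iint\vartheta^k\varphi_k\,|\nabla^iu|\,|\nabla^{j+1-i}u|\,|\nabla^ju| .
\]

Fix $i$ in this sum and put $k'=k+1-i$. Then $k/4\le k'\le k-1$ and
$j+1-i=k'+d$. Let $\Theta=\vartheta(t)^{1/2}\varrho(y)\le1$. Since $\varrho$ is
increasing and $W_l\ge(l!)^{-2\gamma}$, we have for $y>0$ and $l\geq 0$
\begin{equation}\label{tail}
\Theta^{l+2}\,\|\nabla^{l+d}u(t)\|_{L^2(\HH_y)}\le(l!)^\gamma\,\mathcal E_l .
\end{equation}
The Sobolev inequality on the half-space $\HH_y$, whose constant does not depend
on $y$, gives
\[
|\nabla^iu(x,t)|\le C\sum_{h=i}^{i+d-3}\|\nabla^hu(t)\|_{L^2(\HH_y)} .
\]
The terms with $h\le d$ are at most $A$. For the others we use \eqref{tail} with
$l=h-d\le i-3$ and the induction hypothesis. This yields
\[
\Theta^{i-1}|\nabla^iu|\le CAB^{i-2}((i-2)!)^\gamma .
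\]
By \eqref{wrec},
\[
(\vartheta^k\varphi_k)^{\frac12}
\le\Theta^{i-1}\Big(\frac{k'!}{k!}\Big)^\gamma(\vartheta^{k'}\varphi_{k'})^{\frac12}.
\]
The Cauchy--Schwarz inequality and \eqref{lower}, for $k$ and for $k'$, now give
\[
\mathcal I_i\le CAB^{i-2}\Big(\frac{(i-2)!\,k'!}{k!}\Big)^\gamma
\frac{\mathcal E_{k-1}\mathcal E_{k'-1}}{\sqrt{kk'}}
\le\frac{CA^3B^{2k-3}}k\cdot\frac{(i-2)!\,k'!}{k!}.
\]
Here we used $(i-2)!\,k'!\le k!$ and $\gamma\ge1$. Finally, because $k'\ge k/4$,
\[
\binom{j+1}i\frac{(i-2)!\,k'!}{k!}
=\frac1{i(i-1)}\cdot\frac{(k+d+1)!}{k!}\cdot\frac{k'!}{(k'+d)!}
\le\frac{Ck}{i(i-1)} .
\]
Hence \eqref{energy} gives $\mathcal E_k^2\le C(1+A)A^2B^{2k-2}$. The induction
closes if $B^2\ge C(1+A)$.

For $t\ge\delta$ and $y=1$, $\Theta$ is bounded below by a positive constant. So
\eqref{tail} and \eqref{ind} give \eqref{gev}. By the Sobolev inequality, the
same bounds hold in $L^\infty(\HH_\kappa)$ with a larger $C$. Since $\kappa$ and
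$\delta$ are arbitrary, $u(t)$ is real analytic on $\R^n$ for $0<t\le T$ when
$\gamma=1$.
\end{proof}

\section{Optimality: Proof of Theorem \ref{sharp}}\label{secSharp}

We combine wave packets with Baire's theorem. For small $\rho$, the contraction
argument based on Theorem \ref{thmB} defines the map $\Phi:u_0\mapsto u(t_0)$ on
the ball $\|u_0\|_{H^{s_0}}<\rho$. On this ball it gives
\begin{equation}\label{lip}
\|\Phi(f)-\Phi(g)-S(t_0)(f-g)\|_{H^{s_0}}\le C\rho\,\|f-g\|_{H^{s_0}} .
\end{equation}

\underline{\bf Step 1: wave packets.}
Let $e$ minimize $q$ on the unit sphere, so that $\nabla q(e)=2q(e)e$. We have
$q(e)\le0$ in case (iv) and $q(e)<0$ in case (v). Fix a real nonzero
$\psi\in C_c^\infty(\mathcal B)$. In case (iii) we may increase $\gamma$ so that
$\gamma>1$, and we take $\psi$ Gevrey of order $\gamma$. For large integers $N$
let
\[
\phi_N(x)=\psi(x-x_N)\cos(Ne\cdot x),\qquad h_N=S(-t_0)\phi_N .
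\]
Here $x_N=N^2\sigma$ in case (i), $x_N=0$ in cases (ii)--(iv), and
$x_N=\frac12t_0|q(e)|N^2\sigma$ in case (v). We have $\|\phi_N\|_{L^2}\sim1$ and
$\|\phi_N\|_{H^p}\lesssim N^p$ for every $p\in\R$. Since
$yS(-t_0)=S(-t_0)(y+t_0q(D))$,
\[
\|(y-y_N)h_N\|_{L^2}\lesssim1+N|q(e)|,\qquad y_N=\sigma\cdot x_N+t_0N^2q(e).
\]
In cases (i)--(iii) we have $|y_N|\lesssim N^2$, and we put $R_N=RN^2$. In cases
(iv) and (v) we have $y_N\le-\frac12t_0|q(e)|N^2$, and we put $R_N=R$. Fix $R$
large. By Chebyshev's inequality,
$\|h_N\|_{L^2(\HH_{R_N-1})}\le\frac12\|h_N\|_{L^2}$ for large $N$. The function
$g_N=(1-\chi(y-R_N))h_N$ therefore vanishes on $\HH_{R_N}$ and satisfies
\begin{equation}\label{gN}
\|g_N\|_{L^2}\lesssim1,\quad\|g_N\|_{H^{s_0}}\lesssim N^{s_0},\quad
(S(t_0)g_N,\phi_N)=(g_N,h_N)\ge2c
\end{equation}
for some $c>0$, where $(\cdot,\cdot)$ is the $L^2$ inner product. Take $\rho$
small. By \eqref{lip}, \eqref{gN} and $\|\phi_N\|_{H^{-s_0}}\lesssim N^{-s_0}$,
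\begin{equation}\label{detect}
(\Phi(f+\epsilon g_N)-\Phi(f),\phi_N)\ge c\,\epsilon
\end{equation}
whenever $\epsilon>0$ and both $f$ and $f+\epsilon g_N$ lie in the ball.

\underline{\bf Step 2: the category argument.}
Let $Y\subset H^{s_0}$ be the real Banach space of the data allowed in the case
at hand. In cases (i)--(iii) its norm is the sum of the $H^{s_0}$ norm and the
weighted $L^2$ norm. In cases (iv) and (v) it is the subspace of functions that
vanish on $\HH_R$. Let $\mathcal O=\{f\in Y:\|f\|_{H^{s_0}}<\rho\}$.

Suppose that $d_N>0$ and $d_N\|g_N\|_Y\to0$. We claim that some
$u_0\in\mathcal O$ satisfies
\begin{equation}\label{unb}
\sup_N\,d_N^{-1}|(u(t_0),\phi_N)|=\infty .
\end{equation}
For $l\in\mathbb N$, the set of $f\in\mathcal O$ with
$|(\Phi(f),\phi_N)|\le l\,d_N$ for all $N$ is closed in $\mathcal O$. Let
$\epsilon_N=(d_N/\|g_N\|_Y)^{1/2}$. Then $\epsilon_Ng_N\to0$ in $Y$ and
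$\epsilon_N/d_N\to\infty$. By \eqref{detect}, the set cannot contain both $f$ and
$f+\epsilon_Ng_N$ for large $N$, so it has empty interior. Baire's theorem proves
the claim.

\underline{\bf Step 3: choice of $d_N$.}
For $w\in L^2$, $s\ge0$ and every $l$,
\begin{equation}\label{test}
|(w,\phi_N)|\lesssim N^{-s}\|J^sw\|_{L^2(\mathcal B+x_N)}+N^{-l}\|w\|_{L^2}.
\end{equation}
To see this, write $(w,\phi_N)=(J^sw,J^{-s}\phi_N)$ and take
$\psi_1\in C_c^\infty(\mathcal B)$ equal to one near the support of $\psi$. The
function $\psi_1(\cdot-x_N)J^{-s}\phi_N$ is $O(N^{-s})$ in $L^2$. By the
pseudolocality of $J^{-s}$, the remaining part of $J^{-s}\phi_N$ has $H^s$ norm
$\lesssim\|\phi_N\|_{H^{-l}}$.

In cases (i) and (ii), $\|g_N\|_Y\lesssim N^{2r}$. We take $d_N=N^{-s-2r'}$ and
$d_N=N^{-s}$, respectively. In cases (iv) and (v), $\|g_N\|_Y\lesssim N^{s_0}$.
We take $d_N=N^{-s}$ and $d_N=N^{-2r}$, respectively. In these four cases, if the
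norm of $u(t_0)$ named in the theorem were finite, then \eqref{test} (with $s=0$
in case (v)) would give $(u(t_0),\phi_N)=O(d_N)$. This contradicts \eqref{unb}.

In case (iii), $\|g_N\|_Y\lesssim\exp(R^\alpha N^{2\alpha})$. We take
$d_N=\exp(-N^\varsigma)$ with $2\alpha<\varsigma<1/\gamma$. If $u(t_0)$ were
Gevrey of order $\gamma$ in $\mathcal B$, the Fourier transform of $\psi u(t_0)$
would be $O(\exp(-c'|\xi|^{1/\gamma}))$ for some $c'>0$. This again contradicts
\eqref{unb}, and the proof is complete. \qed

\appendix
\section{Bilinear estimates: Proof of Lemma \ref{bil}}\label{app}

Let $\eta$ and $\zeta$ be the frequencies of the first and second factors, and
let $\xi=\eta+\zeta$. Denote by $L_\eta,L_\zeta,L_\xi$ the corresponding values
of $\la\tau-\omega(\cdot)\ra$. Call a nonnegative function of the three
space-time frequencies a \emph{bounded kernel} if the trilinear convolution form
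that it defines is bounded on $L^2\times L^2\times L^2$. Theorem \ref{thmB} says
that
\[
\mathcal K_\xi=\frac{|\xi_1|\la\xi\ra^s}
{\la\eta\ra^s\la\zeta\ra^sL_\xi^\beta L_\eta^bL_\zeta^b},
\qquad b=b(s),\ \beta=\beta(s),
\]
is a bounded kernel. Since $\omega$ is odd, so are the kernels $\mathcal K_\eta$
and $\mathcal K_\zeta$ obtained by exchanging $\xi$ with $\eta$ or with $\zeta$.
By \eqref{mbound}, estimate \eqref{bil1} follows if
\[
\mathcal K=\frac{|\xi_1|\la\xi\ra^p\,\min\{1,\la\zeta\ra/\la\eta\ra\}^{2K}}
{\la\eta\ra^{s_*}\la\zeta\ra^pL_\xi^\beta L_\eta^bL_\zeta^b}
\]
is a bounded kernel. We have
$\la\xi\ra/\la\zeta\ra\lesssim\max\{1,\la\eta\ra/\la\zeta\ra\}$. Hence, for
$s(n)<s\le s_*$ and $p\le2K-2$,
\begin{equation}\label{easy}
\mathcal K\lesssim\mathcal K_\xi\qquad\text{if }\ p\ge s\ \text{ or }\
\la\xi\ra\ge\tfrac14\la\zeta\ra .
\end{equation}

\underline{\bf Case $a>s(n)$.}
Choose $s$ with $s(n)<s<\min\{a,s_0\}$, and put $s_*=p_0=s$. Then \eqref{easy}
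proves \eqref{bil1}.

\underline{\bf Case $0\le a\le s(n)$.}
Here $n\ge4$. Let $s=s(n)+\epsilon$ with $\epsilon>0$ small, and put $s_*=s_0$
and $p_0=-s<0$.

We first show that $b$ and $\beta$ are necessarily close to $\frac12$. In Theorem
\ref{thmB}, let $\widetilde v=\widetilde w$ be the indicator function of the set
where $\xi\in[N,2N]^n$ and $|\tau-\omega(\xi)|\le1$. The convolution
$\widetilde v*\widetilde w$ has integral $\sim N^{2n}$. It is supported where
$\xi\in[2N,4N]^n$ and $|\tau|\lesssim N^3$, a set of measure $\lesssim N^{n+3}$.
So its $L^2$ norm is $\gtrsim N^{3(n-1)/2}$, and Theorem \ref{thmB} forces
\[
N^{1+s-3\beta+\frac32(n-1)}\lesssim N^{2s+n}.
\]
Thus $\beta\ge\frac12-\frac\epsilon3$ and $b<1-\beta\le\frac12+\frac\epsilon3$.
We may therefore fix $\epsilon$ so small that
\[
\beta\ge\tfrac14,\qquad b\le b(s_0),\qquad4(n+1)(b-\beta)\le s_0-s .
\]
In particular, $H^{s_0}$ solutions extend to elements of $X^{s_0,b}$.

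By \eqref{easy}, it remains to treat $-s\le p<s$ in the region
$\la\xi\ra<\frac14\la\zeta\ra$. There $M:=\la\zeta\ra\sim\la\eta\ra$, and
\[
\mathcal K\lesssim\frac{|\xi_1|\,M^{s-s_0}}{\la\xi\ra^sL_\xi^\beta L_\eta^bL_\zeta^b}.
\]
If $L_\xi\le M^{4(n+1)}$, then $M^{s-s_0}L_\xi^{-\beta}\le L_\xi^{-b}$, and so
\[
\mathcal K\lesssim\frac{|\eta_1|+|\zeta_1|}{\la\xi\ra^s(L_\xi L_\eta L_\zeta)^b}
\lesssim\mathcal K_\eta+\mathcal K_\zeta .
\]
If $L_\xi>M^{4(n+1)}$, then $\mathcal K\lesssim\la\eta\ra^{-n}L_\eta^{-b}$. This
is a square integrable function of one of the three space-time frequencies, so it
is a bounded kernel by the Cauchy--Schwarz inequality. This proves \eqref{bil1}.

\underline{\bf Proof of \eqref{bil2}.}
In both cases $s_*>\frac n2-2$ and $s_*+p_0>-\frac32$. Choose
$\theta\in(\frac32,2)$ with $s_*+\theta>\frac n2$. We claim that
\[
\frac{\la\xi\ra^p\,\min\{1,\la\zeta\ra/\la\eta\ra\}^{2K}}
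{\la\eta\ra^{s_*}\la\zeta\ra^{p+\theta}}
\lesssim\la\eta\ra^{-s_*-\theta}+\la\xi\ra^{-s_*-\theta}.
\]
If $\la\xi\ra\ge\frac14\la\zeta\ra$, the left side is bounded by the first term
on the right, because $2K\ge\max\{p,0\}+\theta$. Otherwise
$\la\xi\ra\lesssim\la\eta\ra\sim\la\zeta\ra$, and it is bounded by the second
term, because $p+s_*+\theta\ge0$. The function $\la\cdot\ra^{-s_*-\theta}$
belongs to $L^2(\R^n)$. So \eqref{bil2} follows from \eqref{mbound} and the
Cauchy--Schwarz inequality. \qed

\end{document}
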